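# The properties of rotating strange quark matter beyond the local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigidly rotating quark matter in the three-flavor Nambu–Jona-Lasinio (NJL) model with a self-consistent radial condensate. The quark determinant is evaluated to second order in derivatives and to all orders in the local velocity. For nonzero current masses we obtain the exact mean-field $\omega^2$ terms of the constituent masses. They are negative in every stable homogeneous phase with positive gradient coefficients. On the axis, the local density approximation (LDA) underestimates them by a factor of at least $1+32\lambda^2T^2$, where $\lambda$ is the scalar screening length, however slow the rotation is. The spin polarization and quark number susceptibility receive corresponding corrections. For massless light quarks the critical temperature falls linearly in $|\omega|$, whereas the LDA gives $\omega^2$. We find both the linear and the quadratic coefficient in closed form. The boundary of a modulated phase moves as $|\omega|^{4/3}$, with the modulation along the axis, and a first-order boundary moves as $|\omega|^{2/3}$.

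## I. Introduction

The thermodynamics of rotating QCD matter has drawn wide attention since hyperon polarization revealed a large vorticity in noncentral heavy-ion collisions [1]. Jiang and Liao found that rotation suppresses the chiral condensate in the two-flavor NJL model [2]. Sun and Huang added the strange quark and the 't Hooft interaction, and computed the mass gaps, spin polarization, quark number susceptibility and $T$–$\omega$ phase diagram numerically [3].

These calculations use the LDA, which solves the gap equation at each radius as if the mass were constant. The same approximation underlies recent work on susceptibilities [4] and on the critical end point [5]. Boundary effects have been studied with constant or locally constant masses [6,7], and Ref. [7] found a critical temperature quadratic in $\omega$. The limit of a large, slowly rotating cylinder was analyzed for homogeneous backgrounds in Ref. [8].

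Gradients of the condensate have been included numerically in $2+1$ dimensions [9] and in holographic models [10]. The closest work is that of Morales-Tejera, Ambruș and Chernodub [11]. They solved the radial equation of the linear sigma model and observed that gradients make the condensate on the axis depend on $\omega$. They took the quark loop in local equilibrium, and left open both the determinant for a varying mass and the quantum corrections in $\omega$.

In this paper we supply these two ingredients in a systematic expansion and solve the three-flavor gap equations analytically. The gradients change the leading coefficient of the mass shift and the leading power of $\omega$ in the phase boundaries. The reason is that the Tolman–Ehrenfest temperature profile [12] acts as a harmonic trap for the condensate. A shift of $T_c$ linear in the trap frequency is known for atomic Fermi gases from Baranov and Petrov [13], and we borrow their reduction to an oscillator. To our knowledge the resulting laws for rotating matter, Eqs. (13), (16), (19), (24), (27) and (29), are new.

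Section II sets up the grand potential. Section III treats the mass gaps, polarization, susceptibility and phase diagram, and Sec. IV concludes. Appendix A contains the heat-kernel calculation.

## II. Formalism

We use the mean-field model of Ref. [3], with isospin symmetry, a common chemical potential $\mu$, $T=1/\beta>0$, $G>0$ and $K\ge0$. In terms of $\phi_f(\mathbf x)=-\langle\bar\psi_f\psi_f\rangle$, the masses and the condensation energy are

$$
\begin{aligned}
M_u&=m_u+(4G+2K\phi_s)\phi_u,\qquad M_s=m_s+4G\phi_s+2K\phi_u^2,\\
U&=2G(2\phi_u^2+\phi_s^2)+4K\phi_u^2\phi_s .
\end{aligned}\tag{1}
$$

Then $dU=\sum_f d_f\phi_f\,dM_f$, with $d_u=2$ and $d_s=1$. We take the masses as variables, on the branch where $\phi_u\ge0$ and the Jacobian $C=4G(4G+2K\phi_s)-8K^2\phi_u^2$ is positive. The Hessian is

$$
U''=\frac1C\begin{pmatrix}8G&-4K\phi_u\\-4K\phi_u&4G+2K\phi_s\end{pmatrix}.\tag{2}
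$$

The matter fills a cylinder of radius $R<1/|\omega|$. We consider the bulk, many screening lengths from the wall, and exclude surface transitions. If such a bulk exists, causality makes $\omega$ small on all microscopic scales, although $v=\omega r$ need not be small. Our results are asymptotic expansions in this regime. As usual for derivative expansions, the order of each remainder is fixed by power counting.

For an axially symmetric mass, $H=\gamma^0(\boldsymbol\gamma\cdot\mathbf p+M)$ commutes with $J=J_z$. The matrix $\gamma^0\gamma_5$ anticommutes with $H$ and commutes with $J$, so the levels come in pairs $\pm E$ at fixed $J$. The grand potential is therefore

$$
\Phi=\int d^3x\,U+\sum_fd_f\Phi_f,\qquad
\Phi_f=-\frac{N_cT}{2}\,{\rm Tr}\ln\big[2\cosh\beta H_f+2\cosh\beta(\mu+\omega J)\big].\tag{3}
$$

Expanding the thermal logarithms in powers of $e^{-\beta|H|}$ and introducing proper time gives

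$$
\Phi_f=\frac{N_c}{2}\int_0^\infty\!\frac{ds}{s\sqrt{4\pi s}}\sum_{n\in\mathbb Z}(-1)^n\rho_n(s)\,e^{n\beta\mu-n^2\beta^2/4s}\;{\rm Tr}\,e^{i\theta J}e^{-sH_f^2},\qquad\theta=-in\beta\omega.\tag{4}
$$

The series is evaluated at imaginary $\mu$ and $\omega$, and the coefficients of its expansion are then continued to real values. They are integrals of Fermi functions, analytic for $|{\rm Im}\,\mu|<\pi T$.

The three-momentum cutoff of Ref. [3] produces artifacts for inhomogeneous condensates. Following Ref. [14], we use Pauli–Villars regulators in the vacuum term only: $\rho_0=(1-e^{-s\Lambda^2})^3$ and $\rho_{n\ne0}=1$. We define

$$
L_k(M;T,\mu)=\frac{N_c}{8\pi^2}\int_0^\infty ds\,s^{k-3}\sum_n(-1)^n\rho_n\,e^{n\beta\mu-n^2\beta^2/4s-sM^2}=\Big(-\frac{\partial}{\partial M^2}\Big)^kL_0.\tag{5}
$$

Here $L_0$ is the free-quark potential. Its thermal part is $-(N_cT/\pi^2)\int dp\,p^2\sum_\pm\ln(1+e^{-\beta(E\pm\mu)})$, with $E=\sqrt{p^2+M^2}$.

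For a constant mass, the diagonal of the heat kernel is exactly

$$
{\rm tr}\langle\mathbf x|e^{i\theta J}e^{-sH^2}|\mathbf x\rangle=\frac{4\cos(\theta/2)}{(4\pi s)^{3/2}}\,e^{-r^2\sin^2(\theta/2)/s-sM^2}.\tag{6}
$$

This is the Bessel sum of Refs. [2,3] in closed form. Let $\mathcal D=T\partial_T+\mu\partial_\mu$. In Eq. (5), $\mathcal D$ inserts $n^2\beta^2/2s$ and $\partial_\mu^2$ inserts $n^2\beta^2$. The LDA potential of one flavor is thus

$$
\Omega^{\rm LDA}=L_0+\omega^2\Big(\frac{r^2}{2}\mathcal D+\frac18\partial_\mu^2\Big)L_0+O(\omega^4).\tag{7}
$$

For a profile $M(r)$ we count $\omega\sim\nabla\sim\epsilon$ and $r\sim1/\epsilon$. Appendix A gives

$$
{\rm Tr}\,e^{i\theta J}e^{-sH^2}=\int\frac{4\,d^3x}{(4\pi s)^{3/2}}\,e^{-\theta^2r^2/4s-sM^2}\Big[1-\frac{\theta^2}{8}+\frac{\theta^4r^2}{48s}+\Big(\frac{s^2}{2}-\frac{s^3M^2}{3}\Big)(\nabla M)^2+O(\epsilon^4)\Big].\tag{8}
$$

In Eq. (4), the factor $e^{-\theta^2r^2/4s}$ replaces $\beta^2$ by $\beta^2(1-v^2)$ at fixed $\beta\mu$. With $\gamma=(1-v^2)^{-1/2}$ we obtain

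$$
\begin{aligned}
\Phi_f=\int d^3x\Big\{&\Big[1+\frac{\omega^2}{8}\partial_\mu^2\Big(1+\frac{\gamma^2v^2}{3}\mathcal D\Big)\Big]L_0(M_f;\gamma T,\gamma\mu)\\
&+\frac12Z(M_f;\gamma T,\gamma\mu)(\nabla M_f)^2+O(\epsilon^4)\Big\},\qquad Z=L_2-\frac23M^2L_3 .
\end{aligned}\tag{9}
$$

Two limits check this formula. First, for constant $M\to0$ and $\mu=0$, the thermal scalar density per color, divided by $M$, is $\gamma^2T^2/6+\omega^2\gamma^4(3-v^2)/24\pi^2$. This is the free-fermion result [15].

Second, at $\omega=0$ the second variation of $\Phi$ about constant masses is the standard static kernel [14,16],

$$
\Gamma(q)=U''+{\rm diag}\;d_f\Big[-2L_1+(q^2+4M_f^2)\int_0^1dx\,L_2\Big(\sqrt{M_f^2+x(1-x)q^2}\Big)\Big].\tag{10}
$$

It expands as $\Gamma=\mathcal H+\mathcal Zq^2+O(q^4)$ with $\mathcal Z={\rm diag}(d_fZ_f)$, in agreement with Eq. (9).

## III. Analytical results and discussions

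We begin with the mass gaps at nonzero current masses. Let $\bar M_f(T,\mu)>0$ solve the gap equations at $\omega=0$. We assume that this state is stable, meaning that $\Gamma(q)$ is positive definite for all real $q$.

At constant mass, $\delta\Phi_f/\delta M(\mathbf x)$ equals $\partial_M\Omega^{\rm LDA}$ exactly. Hence the full gap equations at order $\omega^2$ are

$$
\Gamma(-i\nabla)\,\delta M=-\omega^2\Big(\frac{r^2}{2}g+\frac18h\Big),\qquad g_f=d_f\mathcal D\partial_ML_0,\quad h_f=d_f\partial_\mu^2\partial_ML_0 .\tag{11}
$$

Since $\nabla^2r^2=4$ and $\nabla^4r^2=0$, this nonlocal equation has a polynomial solution:

$$
M_f(r)=\bar M_f+\omega^2(A_fr^2+B_f)+O(\omega^4),\tag{12}
$$

$$
\boxed{A=-\tfrac12\mathcal H^{-1}g,\qquad B=B^{\rm LDA}+4\mathcal H^{-1}\mathcal ZA,\qquad B^{\rm LDA}=-\tfrac18\mathcal H^{-1}h.}\tag{13}
$$

No gradient has been dropped at this order. Because $\Gamma(q)$ is invertible for real $q$, this is the only polynomially bounded solution. Solutions of the homogeneous equation grow exponentially toward the wall and describe the boundary layer.

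To find the signs, let $n_F$ be the Fermi function and $W=-n_F'(E-\mu)-n_F'(E+\mu)>0$. Differentiating $L_0$, with one integration by parts for $h_f$, gives

$$
g_f=\frac{d_fN_c\bar M_f}{\pi^2}\int_0^\infty dp\,p^2W,\qquad h_f=\frac{d_fN_c\bar M_f}{\pi^2}\int_0^\infty dp\,W.\tag{14}
$$

The bound $|n_F''|\le|n_F'|/T$ implies $W\ge-T\,dW/dp$. Therefore $\int p^2W\ge2T\int pW\ge2T^2\int W$, that is,

$$
g_f\ge2T^2h_f>0 .\tag{15}
$$

The $2\times2$ matrix $\mathcal H$ is positive definite, and its off-diagonal entry is nonpositive by Eq. (2). So every entry of $\mathcal H^{-1}$ is nonnegative. It follows that $A_f<0$, $B_f^{\rm LDA}<0$ and $|A_f|\ge8T^2|B_f^{\rm LDA}|$.

Suppose also that the gradient coefficients have their normal sign, $Z_u,Z_s>0$. Then all contributions to $B_f$ are negative. Keeping only the diagonal gradient contribution gives

$$
\boxed{B_f<0,\qquad\frac{B_f}{B_f^{\rm LDA}}\ge1+32\lambda_f^2T^2,\qquad\lambda_f^2=d_fZ_f(\mathcal H^{-1})_{ff}.}\tag{16}
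$$

Rotation thus lowers both masses, at every $T$ and $\mu$ for which these conditions hold.

For $K=0$, $\lambda_f$ is the second-moment screening length of the scalar channel. The ratio is then exactly $1+16\lambda_f^2g_f/h_f$, and $g_f/h_f\to\mu^2+\pi^2T^2/3$ for small mass. For example, $\lambda_u=1$ fm at $T=170$ MeV makes the suppression on the axis more than 24 times its LDA value.

The usual test $|\partial_rM|\ll M^2$ [4] does not detect this error. The first derivative vanishes on the axis, but the Laplacian is of the same order as the rotational effect itself.

Equation (9) also extends the solution to finite $v$, wherever the local state is stable. Set $\hat M(r)=\bar M(\gamma T,\gamma\mu)$ and $M=\hat M+\delta M+O(\epsilon^4)$. Then

$$
\frac{(\mathcal H\,\delta M)_f}{d_f}=\nabla\!\cdot(Z_f\nabla\hat M_f)-\frac12(\partial_MZ_f)(\nabla\hat M_f)^2-\frac{\omega^2}{8}\partial_\mu^2\Big(1+\frac{\gamma^2v^2}{3}\mathcal D\Big)\partial_ML_0.\tag{17}
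$$

All coefficients are evaluated at $(\hat M;\gamma T,\gamma\mu)$, and $\partial_\mu$ and $\mathcal D$ act at fixed mass.

We next consider the spin polarization $\mathcal P_1$, which is the angular momentum density divided by $T^3$, and the flavor-summed susceptibility $\chi_2=T^{-2}\partial n/\partial\mu$. We evaluate them on the axis, close to the point $r=0.1\ {\rm GeV}^{-1}$ used in Refs. [2,3].

Only modes with $J=\pm\frac12$ are nonzero there, and time reversal gives them equal weights. Let $n_M(\mu)$ be the density on the axis of nonrotating quarks in the fixed profile $M(r)$. The number density and angular momentum density are then exactly

$$
\tfrac12\big[n_M(\mu+\tfrac\omega2)+n_M(\mu-\tfrac\omega2)\big]\quad\text{and}\quad\tfrac14\big[n_M(\mu+\tfrac\omega2)-n_M(\mu-\tfrac\omega2)\big].
$$

The local heat kernel, which is the integrand of Eq. (A2) at $\theta=0$, gives for the profile (12)

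$$
n_M=-\sum_fd_f\Big[\partial_\mu L_0-\omega^2\bar M_f\Big(2B_f\,\partial_\mu L_1+\frac43A_f\,\partial_\mu L_2\Big)\Big]+O(\omega^4).\tag{18}
$$

Now take $\mu=0$, where $dM/d\mu=0$. The thermal part of $L_2$ is $-(N_c/4\pi^2)\int dp\sum_\pm n_F(E\pm\mu)/E$. With $c_k=-\sum_fd_f\partial_\mu^kL_0$ we find

$$
\begin{aligned}
T^3\mathcal P_1&=\frac{c_2}{4}\omega+\Big(\frac{c_4}{96}+\frac Y4\Big)\omega^3+O(\omega^5),\\
T^2\chi_2&=c_2+\Big(\frac{c_4}{8}+Y\Big)\omega^2+O(\omega^4),\\
Y&=\sum_f\Big[h_f|B_f|+\frac{2d_fN_c\bar M_f}{3\pi^2}|A_f|\int_0^\infty dp\,\frac{n_F''(E)}{E}\Big].
\end{aligned}\tag{19}
$$

Every term is positive, because $n_F''>0$ for $E>0$ and $c_4=\sum_f(2d_fN_c/\pi^2)\int dE\,n_F''\,d(pE)/dE$. Rotation therefore enhances both observables. The LDA retains only $\sum_fh_f|B_f^{\rm LDA}|$ in $Y$, so it underestimates each flavor's contribution to $Y$ by at least the factor (16).

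We now turn to the phase diagram. We set $m_u=0$, with $m_s\neq0$, so that the restored phase has a sharp boundary. Let $(T_0,\mu_0)$ be a point on this boundary at $\omega=0$. We follow the ray $(T,\mu)=e^t(T_0,\mu_0)$ and seek the threshold $t_c=\ln(T_c/T_0)$.

The state $M_u=0$ solves the light gap equation for every $\omega$. We assume that the strange sector is stable, so that its profile is given by Eqs. (12) and (17). Light and strange fluctuations do not mix at quadratic order. At $\omega=0$ the light quadratic form has the kernel

$$
a(q)=\tfrac12\Gamma_{uu}(q)=a_0+Z_0q^2-\tfrac16L_3q^4+\dots\tag{20}
$$

The $M\to0$ limit of Eq. (5) gives

$$
\begin{aligned}
a_0&=\frac1{4G+2K\phi_s}-\frac{3N_c\Lambda^2}{4\pi^2}\ln\frac43+N_c\Big(\frac{T^2}{6}+\frac{\mu^2}{2\pi^2}\Big),\\
Z_0&=\frac{N_c}{8\pi^2}\Big[\ln\frac{3\Lambda^2}{8(4\pi T)^2}-2\,{\rm Re}\,\Psi\Big(\frac12+\frac{i\mu}{2\pi T}\Big)\Big],\\
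L_3&=\frac{N_c}{8\pi^2}\Big[\frac{1}{4\pi^2T^2}{\rm Re}\,\zeta\Big(3,\frac12+\frac{i\mu}{2\pi T}\Big)-\frac{11}{6\Lambda^2}\Big],
\end{aligned}\tag{21}
$$

where $\Psi$ is the digamma function and $\zeta$ is the Hurwitz zeta function. There are three types of boundary.

The first is an ordinary second-order transition. Here $a_0=0$, $Z_0>0$ and $a(q)>0$ for $q\ne0$. Let $a_k=d^ka_0/dt^k$ at $t=0$, including the variation of $\phi_s$. Since $\phi_s=(M_s-m_s)/4G$,

$$
a_1=N_c\Big(\frac{T_0^2}{3}+\frac{\mu_0^2}{\pi^2}\Big)+\frac{K|A_s|}{G(4G+2K\phi_s)^2}>0.\tag{22}
$$

By Eq. (9), rotation replaces $t$ by $t+\ln\gamma=t+v^2/2+v^4/4+\dots$. It also adds $b\omega^2$ to $a_0$, where

$$
b=\frac{N_c}{8\pi^2}-\frac{KB_s}{2G(4G+2K\phi_s)^2}.
$$

The gradient energy balances the term $\omega^2r^2$ when $r\sim\nabla^{-1}\sim|\omega|^{-1/2}$ and $t\sim|\omega|$.

We must check which other terms matter on this scale. Time reversal makes $\Phi$ even in $\omega$. Each power of $\omega$ comes with one $J$, which is at most linear in the transverse position $x$. A general term in the quadratic form is therefore $\omega^{2k}x^i\nabla^j$, with $i\le2k$ and $i+j$ even. Its size is $|\omega|^{2k+(j-i)/2}$.

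Equation (9) contains all terms with $2k-i+j\le2$. Of the others, only the static $\nabla^4$ term reaches order $\omega^2$, and Eq. (20) supplies it. Up to $O(|\omega|^3)$, the complete quadratic form is

$$
\begin{aligned}
\Phi^{(2)}={}&\int d^3x\Big\{Z_0(\nabla M_u)^2+a_1\Big(t+\frac{v^2}{2}\Big)M_u^2\Big\}\\
&+\int d^3x\Big\{\Big[\frac{a_1v^4}{4}+\frac{a_2}{2}\Big(t+\frac{v^2}{2}\Big)^2+b\omega^2\Big]M_u^2+\frac{dZ_0}{dt}\Big(t+\frac{v^2}{2}\Big)(\nabla M_u)^2-\frac{L_3}{6}(\nabla^2M_u)^2\Big\}.
\end{aligned}\tag{23}
$$

The first line is a two-dimensional oscillator. By the same counting it also governs modes that depend on the angle or on $z$, and these lie higher. Its ground state is $M_u\propto e^{-r^2/2\ell^2}$, with

$$
\ell^2=\xi/|\omega|,\qquad\xi=\sqrt{2Z_0/a_1},
$$

and its eigenvalue is $a_1(t+\xi|\omega|)$.

We treat the second line in first-order perturbation theory at $t=-\xi|\omega|$. In the ground state, $y=r^2/\ell^2$ has moments $\langle y^k\rangle=k!$, and $v^2=\xi|\omega|y$. The five terms contribute, in order,

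$$
\frac{a_1\xi^2\omega^2}{2},\qquad\frac{a_2\xi^2\omega^2}{4},\qquad b\omega^2,\qquad0,\qquad-\frac{L_3\omega^2}{3\xi^2}.
$$

Setting the eigenvalue to zero gives

$$
\boxed{\ln\frac{T_c}{T_0}=-\xi|\omega|-\Big[\xi^2\Big(\frac12+\frac{a_2}{4a_1}\Big)+\frac b{a_1}-\frac{L_3}{6Z_0}\Big]\omega^2+O(|\omega|^3).}\tag{24}
$$

The quartic coefficient stays positive at small $\omega$, so the transition remains continuous. The condensate first appears as a filament of radius $\ell$ around the axis. The wall is irrelevant when $\ell\ll R$, that is, for $|\omega|\gg\xi/R^2$. The LDA gives only the term $b/a_1$, with $B_s$ replaced by $B_s^{\rm LDA}$.

For an estimate, take $K=0$ and $\mu=0$. Then

$$
T_c\simeq T_0-\frac{|\omega|}{2\pi}\Big[3\ln\frac{3\Lambda^2}{8\pi^2T_0^2}+6\gamma_E\Big]^{1/2},\qquad T_c^{\rm LDA}\simeq T_0-\frac{3\omega^2}{8\pi^2T_0}.\tag{25}
$$

With $\Lambda=781$ MeV [14] and an illustrative $T_0=170$ MeV, the slope is $0.27$. At $\omega=10$ MeV the shift is about $2.7$ MeV, against $0.02$ MeV on the axis in the LDA. The filament radius is about $2.5$ fm, well inside the light cylinder at $20$ fm.

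The second type of boundary is an instability toward a modulated condensate. Carignano and Buballa found that it bounds the restored phase of this model at temperatures below the Lifshitz point [14]. Here $a(q)$ first touches zero at some $Q>0$:

$$
a(q)\simeq\tilde a_1t+\kappa(q^2-Q^2)^2 .
$$

Both coefficients follow from Eq. (10). We consider the generic case $\tilde a_1,\kappa>0$.

For a mass depending only on $z$, the transverse heat kernel factorizes exactly as in Eq. (6). So the coefficient of $\omega^2r^2$ is again obtained from $t\to t+v^2/2$, at any longitudinal momentum $q_z$. For $M_u=F(\mathbf x_\perp)\cos q_zz$, the leading operator is

$$
\kappa\,(-\nabla_\perp^2+q_z^2-Q^2)^2+\tilde a_1\Big(t+\frac{\omega^2r^2}{2}\Big).\tag{26}
$$

Its length scale is $\ell=(2\kappa/\tilde a_1\omega^2)^{1/6}$, and its terms are of order $|\omega|^{4/3}$. A term $\omega^{2k}x^i\nabla_\perp^j$ now has size $|\omega|^{2k+(j-i)/3}$, and $q_z^2-Q^2\sim|\omega|^{2/3}$. All omitted terms are therefore $O(\omega^2)$.

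We rescale by $\ell$, Fourier transform in the plane, and minimize over $\delta=\ell^2(Q^2-q_z^2)$. The result is

$$
\boxed{\ln\frac{T_c}{T_0}=-\Theta\Big(\frac{\kappa}{4\tilde a_1}\Big)^{1/3}|\omega|^{4/3}+O(\omega^2),\qquad\Theta=\min_\delta\mathcal E(\delta).}\tag{27}
$$

Here $\mathcal E(\delta)$ is the ground-state energy of $-\nabla_{\mathbf p}^2+(p^2-\delta)^2$ in two dimensions, a planar version of Montgomery's operator [17].

This energy grows as $\delta^2$ for $\delta\to-\infty$ and as $2\sqrt\delta$ for $\delta\to+\infty$, so the minimum lies at finite $\delta$. Hence $q_z\to Q$ as $\omega\to0$: rotation aligns the first unstable modulation with its axis. At the Lifshitz point, $Q=0$ forces $\delta\le0$, and Eq. (27) holds with $\mathcal E(0)$ in place of $\Theta$.

The pure number $\Theta$ can be bounded as follows. The ground state is radial. For a normalized radial function $F(\mathbf p)$, let $\mathcal T=\int|\nabla F|^2$ and let $\mathcal V$ be the variance of $p^2$. Minimizing over $\delta$ and over dilations gives $\Theta=3\min_F(\mathcal T^2\mathcal V/4)^{1/3}$. A Gaussian has $\mathcal T^2\mathcal V=1$, which gives an upper bound.

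For a lower bound, let $S=-\int F^2\ln F^2$. Stam's inequality in the plane [18] states that $\mathcal Te^S\ge\pi e$. The maximum-entropy bound at fixed variance, applied to the variable $p^2$, gives $e^S\le\pi\sqrt{2\pi e\mathcal V}$. Thus $\mathcal T^2\mathcal V\ge e/2\pi$, and

$$
1.42<\Theta<1.89 .
$$

The third type is a first-order transition between homogeneous phases, with latent heat $\Delta e>0$ and interface tension $\sigma>0$. This case does not require $m_u=0$. It applies only where a modulated phase does not cover the first-order line, as one does for the fitted parameters of Ref. [14].

For the pressure $P$ and energy density $e$ we have $\mathcal DP=e+P$. The potential density of the broken phase therefore exceeds that of the restored phase by $\Delta e\,(t+\omega^2r^2/2)$. At fixed cross-sectional area, a centered disk minimizes both this term and the perimeter, and any variation along $z$ adds surface. The optimal broken region is thus a cylinder, of radius $r_c$, whose cost per unit length is

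$$
2\pi\sigma r_c+\pi\Delta e\Big(t\,r_c^2+\frac{\omega^2r_c^4}{4}\Big).\tag{28}
$$

This first vanishes at nonzero radius when $-t=\min_{r_c}\big[2\sigma/(\Delta e\,r_c)+\omega^2r_c^2/4\big]$. Hence

$$
\boxed{\ln\frac{T_c}{T_0}=-3\Big(\frac{\sigma|\omega|}{2\Delta e}\Big)^{2/3}+O(|\omega|^{4/3}),\qquad r_c\simeq\Big(\frac{4\sigma}{\Delta e\,\omega^2}\Big)^{1/3}.}\tag{29}
$$

The thin-wall treatment is controlled because $r_c\to\infty$ while $\omega r_c\to0$. Curvature corrections, and corrections in $t$ and $v^2$, are all of relative order $|\omega|^{2/3}$. The core must fit inside the sample, $r_c\ll R$.

## IV. Conclusions and outlook

We have solved the bulk mean-field equations of rotating three-flavor NJL matter at small $\omega$ without the LDA. The suppression of the masses and the enhancement of the polarization, seen numerically in Ref. [3], follow analytically from stability and positive gradient coefficients. The LDA underestimates the mass shift on the axis by at least $1+32\lambda_f^2T^2$, which is large near the chiral crossover.

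The phase boundaries change qualitatively. On the axis, the LDA gives a shift of order $\omega^2$ in all three cases, while the self-consistent results are:

| Boundary at $\omega=0$ | Decrease of $T_c$ | Radius of the ordered region |
|---|---|---|
| Second order | $\lvert\omega\rvert$ | $\lvert\omega\rvert^{-1/2}$ |
| Modulated, or Lifshitz point | $\lvert\omega\rvert^{4/3}$ | $\lvert\omega\rvert^{-1/3}$ |
| First order | $\lvert\omega\rvert^{2/3}$ | $\lvert\omega\rvert^{-2/3}$ |

None of these laws is analytic in $\omega^2$, so none can be recovered from a Taylor series fitted at imaginary angular velocity.

Our expansion does not reach the region $\omega\simeq0.6$ GeV of Refs. [3,5], where the light cylinder has a radius of about $0.3$ fm and no bulk exists. We have not treated the immediate neighborhood of a critical end point. The model has no gluons, so it does not address the opposite trend reported on the lattice [19].

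Meson fluctuations will round the transition in a filament. Trap-size scaling [20] suggests that they change the linear law to $|\omega|^{2/(1+2\nu)}$, where $\nu$ is the correlation-length exponent. This agrees with Eq. (24) at $\nu=1/2$, but we have not derived it beyond mean field.

## Appendix A: The heat kernel of fermions with a radial mass under rotation

Write $H^2=-\nabla^2+V+X$, with $V=M^2$ and $X=i\boldsymbol\gamma\cdot\nabla M$. The operator $e^{i\theta J}$ rotates the position by $\theta$ and multiplies the spinor by $e^{i\theta\Sigma_z/2}$. The trace therefore involves paths that join a point to its rotated image.

Let $\mathbf y$ be the midpoint of the chord between these points, and let $r$ now be the distance of $\mathbf y$ from the axis. The chord $\boldsymbol\Delta$ is azimuthal, with length $2r\tan(\theta/2)$. The measure is $d^3x=d^3y/\cos^2(\theta/2)$. The worldline representation [21] gives

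$$
{\rm Tr}\,e^{i\theta J}e^{-sH^2}=\int\frac{d^3y\;e^{-r^2\tan^2(\theta/2)/s}}{(4\pi s)^{3/2}\cos^2(\theta/2)}\Big\langle{\rm tr}\,e^{i\theta\Sigma_z/2}\,{\rm P}\,e^{-s\int_0^1d\tau\,(V+X)(\mathbf x_\tau)}\Big\rangle.\tag{A1}
$$

Here $\mathbf x_\tau=\mathbf y+(\tau-\frac12)\boldsymbol\Delta+\boldsymbol\eta_\tau$, and $\boldsymbol\eta$ is a Gaussian bridge with covariance

$$
\langle\eta^i_\tau\eta^j_{\tau'}\rangle=2s\,\delta^{ij}[\min(\tau,\tau')-\tau\tau'].
$$

We count $\theta\sim\nabla\sim\epsilon$ and $|\boldsymbol\Delta|=O(1)$, and a prime denotes $\partial_r$. There are four contributions through order $\epsilon^2$.

1. The spin trace, Jacobian and Gaussian combine to $4e^{-\theta^2r^2/4s}(1+\theta^2/8-\theta^4r^2/24s)$.
2. The first cumulant of $-s\int V\,d\tau$ is $-sV-s\theta^2rV'/24-s^2\nabla^2V/6$. This uses $\Delta_i\Delta_j\partial_i\partial_jV=\Delta^2V'/r$.
3. Half the second cumulant is $s^3V'^2/12$, because $\iint[\min(\tau,\tau')-\tau\tau']=1/12$.
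4. Terms linear in $X$ have zero trace. The quadratic term gives $s^2M'^2/2$.

Odd orders in $\epsilon$ vanish by rotational symmetry and evenness in $\theta$. With $w=e^{-\theta^2r^2/4s-sV}$, the trace becomes

$$
\int\frac{4\,d^3y}{(4\pi s)^{3/2}}\,w\Big[1+\frac{\theta^2}{8}-\frac{\theta^4r^2}{24s}-\frac{s\theta^2rV'}{24}-\frac{s^2\nabla^2V}{6}+\frac{s^3V'^2}{12}+\frac{s^2M'^2}{2}+O(\epsilon^4)\Big].\tag{A2}
$$

Dropping the total derivatives $\nabla\cdot(w\nabla V)$ and $\nabla\cdot(w\,\mathbf y_\perp)$ gives

$$
\int w\,\nabla^2V=\int w\Big(\frac{\theta^2rV'}{2s}+sV'^2\Big),\qquad\int w\,srV'=\int w\Big(2-\frac{\theta^2r^2}{2s}\Big).\tag{A3}
$$

The first identity turns the three terms containing derivatives of $V$ into $-s\theta^2rV'/8-s^3V'^2/12$. The second turns $-s\theta^2rV'/8$ into $-\theta^2/4+\theta^4r^2/16s$. Substituting $V'^2=4M^2M'^2$ yields Eq. (8).
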